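# A short proof of the geometric characterization of intermittency in the parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

Let $u$ solve $\partial_t u=\Delta u+\xi u$ on $\mathbb Z^d$ with $u(0,\cdot)=\delta_0$, where $\xi$ is i.i.d. with double-exponential or somewhat heavier upper tails. Gärtner, König and Molchanov proved that, almost surely, the mass of $u(t,\cdot)$ concentrates on $t^{o(1)}$ distant islands, on which both the potential and the solution have deterministic shapes. We give a short proof of their theorem under the original assumptions. It works at a fixed time and uses no cluster expansion and no spectral gap. The centers of the islands are defined as weighted maxima of the solution, which makes exponential decay away from them automatic. The shapes are identified by the pointwise inequality $t\,\partial_tu\ge u\log u$. The proof also gives the exact limit of the fraction of mass on the islands.

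## Contents

1. Introduction and main result
2. Strategy of the proof
3. Functional analytic background
4. A differential Harnack inequality
5. Bounds on the potential
6. Shape and separation of the islands

## 1. Introduction and main result.

1.1. *Main objective.* The parabolic Anderson model with a point source is the equation

$$\partial_tu(t,x)=\Delta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=\delta_0(x),\qquad t>0,\ x\in\mathbb Z^d.\tag{1.1}$$

Here $\Delta f(x)=\sum_{x'\sim x}[f(x')-f(x)]$, and the variables $\xi(x)$ are i.i.d. Under the assumptions below, the unique nonnegative solution is

$$u(t,x)=\mathbb E_0\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\mathbb 1\{X_t=x\}\Big],\tag{1.2}$$

where $X$ is the random walk with generator $\Delta$, and its total mass $U(t)=\sum_xu(t,x)$ is finite [8]. The monograph [11] gives the general background.

Gärtner and Molchanov [9] determined $\log U(t)$ up to an error $o(t)$ for potentials with nearly double-exponential or heavier tails. Starting from this, Gärtner, König and Molchanov [7] described the geometry of $u(t,\cdot)$ itself. Their proof dominates the main part of $u$ by principal eigenfunctions of auxiliary domains, constructs a spectral gap, and shows that these eigenfunctions decay by three nested cluster expansions. A further argument yields the shape of $u$.

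Biskup, König and dos Santos [2] later proved concentration on a single island. Their result holds in probability, for double-exponential tails and under stronger hypotheses. It relies on path expansions and on the eigenvalue order statistics of [1]. Path expansions are also the tool in the work [10] on trees. For Pareto tails, which lie outside the present class, two sites almost surely suffice [12].

Our objective is a direct proof of the theorem of [7]. We start from the inequality

$$\Delta u(t,x)+\xi(x)u(t,x)\ge\frac{\log u(t,x)}{t}\,u(t,x),\tag{1.3}$$

which does not depend on any property of the potential. At every site that matters for the total mass, $t^{-1}\log u(t,x)=t^{-1}\log U(t)+o(1)$. There, (1.3) makes $u(t,\cdot)$ a subsolution of the eigenvalue equation at almost the largest eigenvalue that the potential can produce. A variational argument shows that this leaves only one possible local shape.

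Inequality (1.3) says that $u(t,x)^{1/t}$ is nondecreasing in $t$. It is the continuous-time form of a theorem of Sağlam ([13], Theorem 1.3) on powers of nonnegative symmetric matrices, which answered a question of Blakley and Dixon [3]. We prove it in Section 4. We are not aware of an earlier application to the parabolic Anderson model.

1.2. *Assumptions.* Let $F$ be the distribution function of $\xi(0)$, and put

$$\varphi(r)=-\log(1-F(r)),\qquad \psi(s)=\min\{r:\varphi(r)\ge s\},\quad s>0.$$

We use the hypothesis of [7, 9].

**Assumption (F).** *$F$ is continuous and $F<1$ everywhere. If $d=1$, then $\int_{-\infty}^{-1}\log|r|\,F(dr)<\infty$. For some $\varrho\in(0,\infty]$,*

$$\lim_{s\to\infty}[\psi(cs)-\psi(s)]=\varrho\log c,\qquad c\in(0,1).\tag{1.4}$$

*For $\varrho=\infty$ it is also required that*

$$\lim_{s\to\infty}[\psi(s+\log s)-\psi(s)]=0.\tag{1.5}$$

Since $F$ is continuous, $\varphi(\psi(s))=s$, and the variables $\eta(x)=\varphi(\xi(x))$ are independent exponentials of mean one.

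1.3. *Spectral properties.* Write $|x|$ for the $\ell^1$-norm, $B_R=[-R,R]^d\cap\mathbb Z^d$, $B_R(y)=y+B_R$ and $B_R(A)=\bigcup_{y\in A}B_R(y)$. We set $0\cdot\infty=0$. To treat all $\varrho$ at once, we read $e^{v/\varrho}$ as $0$ if $v=-\infty$, and as $1$ if $v$ is finite and $\varrho=\infty$. For $V\in[-\infty,0]^{\mathbb Z^d}$ let

$$\mathcal L(V)=\sum_xe^{V(x)/\varrho},\qquad \lambda(V)=\sup_{\|f\|_2=1}\langle(\Delta+V)f,f\rangle,$$

and define $\chi\in[0,2d]$ by

$$-\chi=\sup\{\lambda(V):V\in[-\infty,0]^{\mathbb Z^d},\ \mathcal L(V)\le1\}.\tag{1.6}$$

Put $h_t=\max_{B_t}\xi$. We quote two results of Gärtner and Molchanov. Under Assumption (F), almost surely as $t\to\infty$,

$$h_t=\psi(d\log t)+o(1),\tag{1.7}$$

$$\frac1t\log U(t)\ge h_t-\chi-o(1).\tag{1.8}$$

The first is [9], Corollary 2.7. The second is the lower bound in [9], Theorem 2.2, with the constant written as in (1.6) by Lemmas 1.10 and 2.17 there. Both are also taken as given in [7], and neither says anything about the spatial distribution of $u$. Beyond (1.2), they are the only results on the model that we use.

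**Assumption (M).** *The problem (1.6) has exactly one maximizer modulo translations, and this maximizer takes its largest value at only one site.*

This holds at least for large $\varrho$; see [6] and [7], Proposition 1.1. Let $V_\varrho$ be the maximizer whose largest value is at the origin. The following facts are essentially known from [6, 7]. We reprove them in Section 3.

**Proposition 1.1.** *Under Assumption (M), $\mathcal L(V_\varrho)=1$. The operator $\Delta+V_\varrho$, with zero boundary condition on $\{V_\varrho=-\infty\}$, has exactly one nonnegative $\ell^2$-eigenfunction $w_\varrho$ with eigenvalue $-\chi$ and $w_\varrho(0)=1$. There is $\alpha\in(0,1)$ such that*

$$w_\varrho(x)<e^{-\alpha|x|}\qquad\text{for all }x\ne0.\tag{1.9}$$

1.4. *The result.* For $\varepsilon>0$, let $r(\varrho,\varepsilon)$ be the least $r\in\mathbb N_0$ with

$$\|w_\varrho\|_2^2\sum_{x\notin B_r}w_\varrho(x)<\varepsilon.\tag{1.10}$$

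Put $d_R(f,g)=\max_{B_R}|e^f-e^g|$ and $Q_t=B_{t\log^2t}$.

**Theorem 1.2.** *Under Assumptions (F) and (M) there are random sets $\Gamma^*=\Gamma^*_t\subset Q_t$ such that, almost surely as $t\to\infty$:*

(i) *for every $\varepsilon\in(0,1)$,*
$$\liminf_{t\to\infty}\frac1{U(t)}\sum_{x\in B_{r(\varrho,\varepsilon)}(\Gamma^*)}u(t,x)\ge1-\varepsilon;$$

(ii) *$|\Gamma^*|\le t^{o(1)}$ and $\min\{|y-y'|:y,y'\in\Gamma^*,\,y\ne y'\}\ge t^{1-o(1)}$;*

(iii) *$\max_{y\in\Gamma^*}d_R\big(\xi(y+\cdot)-h_t,\,V_\varrho\big)\to0$ for every $R>0$;*

(iv) *$\max_{y\in\Gamma^*}d_R\big(u(t,y+\cdot)/u(t,y),\,w_\varrho\big)\to0$ for every $R>0$.*

*Moreover, for every $r\in\mathbb N_0$,*

$$\lim_{t\to\infty}\frac1{U(t)}\sum_{x\in B_r(\Gamma^*)}u(t,x)=\frac1{\|w_\varrho\|_1}\sum_{x\in B_r}w_\varrho(x).\tag{1.11}$$

Assertions (i)–(iv) are Theorem 1.2 of [7]. The limit (1.11) sharpens (i).

## 2. Strategy of the proof.

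Assumptions (F) and (M) are in force from now on. Fix $\alpha$ as in (1.9), and define

$$S_t=\{x\in\mathbb Z^d:u(t,x)\ge t^{-2d}U(t)\},\tag{2.1}$$

$$\Gamma^*_t=\{y\in S_t\cap Q_t:\ u(t,x)\le e^{\alpha|x-y|}u(t,y)\text{ for all }x\in\mathbb Z^d\}.\tag{2.2}$$

A polynomial threshold like (2.1) also appears in [7], (8.1). The sites below it can be ignored:

**Proposition 2.1.** *Almost surely, $S_t\subset Q_t$ for large $t$, and $\sum_{x\notin S_t}u(t,x)=o(U(t))$.*

On $S_t$, exponential decay away from $\Gamma^*_t$ follows from the definition alone. The argument is the elementary case of Ekeland's variational principle [5].

**Lemma 2.2.** *If $S_t\subset Q_t$, then for each $x\in S_t$ there is $y\in\Gamma_t^*$ with*

$$u(t,x)\le e^{-\alpha|x-y|}u(t,y).\tag{2.3}$$

*Proof.* Since $u(t,\cdot)$ is bounded, we may choose $y\in\mathbb Z^d$ to maximize $e^{-\alpha|x-y|}u(t,y)$. Comparison with the site $x$ gives (2.3), and hence $y\in S_t$. Comparison with an arbitrary site $z$ gives

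$$u(t,z)\le e^{\alpha(|x-z|-|x-y|)}u(t,y)\le e^{\alpha|z-y|}u(t,y).$$

Thus $y\in\Gamma_t^*$. □

The main task is to identify the neighborhood of a point of $\Gamma^*_t$. This is where (1.3) enters.

**Proposition 2.3.** *Almost surely, the following hold.*

(a) *Whenever $t_n\to\infty$ and $y_n\in\Gamma^*_{t_n}$, we have, pointwise on $\mathbb Z^d$,*

$$\xi(y_n+\cdot)-h_{t_n}\to V_\varrho,\qquad \frac{u(t_n,y_n+\cdot)}{u(t_n,y_n)}\to w_\varrho.$$

(b) *For each $\beta\in(0,1)$ and all large $t$, distinct points of $\Gamma^*_t$ are more than $t^\beta$ apart.*

We first deduce the theorem from these statements.

*Proof of Theorem 1.2.* The sequences in Proposition 2.3(a) are arbitrary, so the convergence there is uniform over $y\in\Gamma_t^*$. This gives (iii) and (iv).

Part (b) is the distance bound in (ii). The box $Q_t$ can be covered by $t^{d(1-\beta)+o(1)}$ cubes of diameter at most $t^\beta$, and each of them contains at most one point of $\Gamma_t^*$. Letting $\beta\uparrow1$ completes (ii).

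For (1.11), put

$$M(t)=\sum_{y\in\Gamma_t^*}u(t,y),\qquad m_R=\sum_{x\in B_R}w_\varrho(x),\qquad\tau_R=\sum_{x\notin B_R}e^{-\alpha|x|}.$$

Fix $R\in\mathbb N_0$. By (ii), the cubes $B_R(y)$, $y\in\Gamma_t^*$, are disjoint for large $t$. Hence (iv) gives

$$\sum_{x\in B_R(\Gamma_t^*)}u(t,x)=(m_R+o(1))M(t).\tag{2.4}$$

Lemma 2.2 and Proposition 2.1 give

$$0\le\sum_{x\notin B_R(\Gamma_t^*)}u(t,x)\le\tau_RM(t)+o(U(t)).\tag{2.5}$$

Adding these, we see that $M(t)>0$ for large $t$ and that every limit point of $U(t)/M(t)$ lies in $[m_R,m_R+\tau_R]$. Letting $R\to\infty$ shows that $U(t)/M(t)\to\|w_\varrho\|_1$. Now (2.4) with $R=r$ yields (1.11).

Finally, $w_\varrho(0)=1$ implies $\|w_\varrho\|_1^{-1}\le1\le\|w_\varrho\|_2^2$. By (1.10), the right side of (1.11) therefore exceeds $1-\varepsilon$ for $r=r(\varrho,\varepsilon)$. This proves (i). □

Sections 3 and 4 are deterministic. The former classifies the subsolutions at the optimal eigenvalue and proves Proposition 1.1, and the latter proves (1.3). Section 5 contains the probabilistic estimates, including Proposition 2.1. In Section 6 we combine these to obtain Proposition 2.3.

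## 3. Functional analytic background.

Condition (3.1) below says that $f=0$ on $\{V=-\infty\}$ and that $(\Delta+V+\chi)f\ge0$ elsewhere. The last step of the proof is a form of the duality between potentials and probability vectors used in [7], Section 3.

**Lemma 3.1.** *Let $V\in[-\infty,0]^{\mathbb Z^d}$ satisfy $\mathcal L(V)\le1$. Suppose that $f\not\equiv0$ and that, for all $x$, $0\le f(x)\le e^{|x|}$ and*

$$(2d-\chi-V(x))f(x)\le\sum_{x'\sim x}f(x').\tag{3.1}$$

*Then $f(x)=O(e^{-|x|})$, $V$ is a maximizer in (1.6), and*

$$f^2=\|f\|_2^2\,e^{V/\varrho}.\tag{3.2}$$

*Proof.* Since $\mathcal L(V)\le1$, we have $V(x)\to-\infty$ as $|x|\to\infty$. By (3.1), there is $R\in\mathbb N$ such that

$$f(x)\le e^{-3}\max_{x'\sim x}f(x'),\qquad|x|\ge R.$$

Starting from such an $x$, apply this bound $|x|-R$ times. The site reached has norm at most $2|x|$, so

$$f(x)\le e^{-3(|x|-R)}e^{2|x|}=e^{3R}e^{-|x|}.$$

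In particular $f\in\ell^2$. Put $g=f/\|f\|_2$. Multiplying (3.1) by $f(x)$ and summing over $x$ gives

$$\langle(\Delta+V)g,g\rangle\ge-\chi.\tag{3.3}$$

Hence $V$ is a maximizer.

If $\varrho=\infty$, then $V$ is finite at only one site and $f$ is supported there, which gives (3.2). If $\varrho<\infty$, then $W=\varrho\log g^2\le0$ satisfies $\mathcal L(W)=1$, so $\langle(\Delta+W)g,g\rangle\le-\chi$ by (1.6). This form is finite because $g$ decays exponentially. Subtracting (3.3), we get

$$\sum_{x:\,g(x)>0}g(x)^2\log\frac{g(x)^2}{e^{V(x)/\varrho}}\le0.$$

The left side is the relative entropy of the probability vector $g^2$ with respect to the subprobability vector $e^{V/\varrho}$. By Jensen's inequality it is positive unless the two coincide. This proves (3.2). □

*Proof of Proposition 1.1.* Since $V_\varrho(x)\to-\infty$, the operator $\Delta+V_\varrho$ has compact resolvent. So the supremum defining $\lambda(V_\varrho)=-\chi$ is attained. Taking absolute values does not decrease the quadratic form, so there is a nonnegative eigenfunction.

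Lemma 3.1 applies to every such eigenfunction of norm one. Thus $\mathcal L(V_\varrho)=1$, and every such eigenfunction is a multiple of

$$w_\varrho(x)=\big(e^{V_\varrho(x)/\varrho}\big/e^{V_\varrho(0)/\varrho}\big)^{1/2}=O(e^{-|x|}).$$

Consequently (1.9) holds outside a fixed finite set for all $\alpha\le1/2$. Also $w_\varrho(x)<1$ for all $x\neq0$: this follows from Assumption (M) if $\varrho<\infty$, and $w_\varrho=\delta_0$ if $\varrho=\infty$. A small enough $\alpha$ therefore covers the remaining sites. □

## 4. A differential Harnack inequality.

Sağlam [13] proves his discrete-time inequality by computing the entropy of a random walk bridge relative to the forward and the backward walk. The proof below is a differential version of that idea. The conserved quantity (4.2) corresponds to the energy of a Schrödinger bridge; compare [4].

**Theorem 4.1.** *Let $\xi:\mathbb Z^d\to\mathbb R$ be any potential for which (1.2) is finite. Then (1.3) holds for all $t>0$ and $x\in\mathbb Z^d$.*

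*Proof.* Fix $t$, $x$ and a finite box $B$ containing $0$ and $x$. Let $H$ be the symmetric matrix of $\Delta+\xi$ in $B$ with zero boundary condition, and put

$$f_s=e^{sH}\delta_0,\qquad g_s=e^{(t-s)H}\delta_x,\qquad m=f_t(x)=g_0(0).$$

For $0<s<t$, both $f_s$ and $g_s$ are positive on $B$. The function

$$\Phi(s)=\langle f_s\log f_s,\,g_s\rangle-\langle f_s,\,g_s\log g_s\rangle$$

is continuous on $[0,t]$, with $0\log0=0$. Since $f_0=\delta_0$ and $g_t=\delta_x$,

$$\Phi(0)=-m\log m,\qquad\Phi(t)=m\log m.\tag{4.1}$$

By the symmetry of $H$,

$$\langle Hf_s,g_s\rangle=\langle f_s,Hg_s\rangle=Hf_t(x),\qquad0\le s\le t.\tag{4.2}$$

Let $0<s<t$, and write $f=f_s$, $g=g_s$ and $q=f/g$. Using $\partial_sf=Hf$, $\partial_sg=-Hg$ and (4.2), we obtain

$$\Phi'(s)=2Hf_t(x)+\langle g\,Hf-f\,Hg,\ \log q\rangle.$$

The diagonal entries of $H$ cancel in the last term. Written as a sum over the edges $\{z,z'\}$ of $B$, that term equals

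$$-\sum_{\{z,z'\}}g(z)g(z')\,[q(z)-q(z')]\,[\log q(z)-\log q(z')]\le0.$$

Thus $\Phi'\le2Hf_t(x)$ on $(0,t)$, and (4.1) gives

$$f_t(x)\log f_t(x)\le t\,Hf_t(x).$$

As $B\uparrow\mathbb Z^d$, $f_t$ increases pointwise to $u(t,\cdot)$, by monotone convergence in (1.2). The last inequality involves only $x$ and its neighbors, so it passes to the limit. □

## 5. Bounds on the potential.

Relation (1.5) holds for finite $\varrho$ as well. Indeed, for $c\in(0,1)$ and large $s'=s+\log s$,

$$0\le\psi(s')-\psi(s)\le\psi(s')-\psi(cs')\to-\varrho\log c,$$

and we may let $c\uparrow1$. Since $\psi$ is increasing, (1.5) implies that $\psi(s)=o(s)$ and, by iteration, that $\psi(s+k\log s)-\psi(s)\to0$ for each $k\in\mathbb N$. Hence, by (1.7), almost surely,

$$h_t\to\infty,\qquad h_t=o(\log t),\qquad h_{2t\log^2t}=h_t+o(1).\tag{5.1}$$

5.1. *Proof of Proposition 2.1.* The number of jumps of $X$ up to time $t$ is Poisson with mean $2dt$. It therefore equals $k$ with probability at most $(2edt/k)^k$, and in that case the walk stays in $B_k$. By (1.2),

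$$\sum_{x\notin Q_t}u(t,x)\le\sum_{k>t\log^2t}e^{th_k}\Big(\frac{2edt}k\Big)^k.$$

For large $t$, every $k$ in this sum satisfies $th_k\le t\log k\le k$ and $2edt/k\le e^{-2}$. So the sum is at most $\sum_{k\ge1}e^{-k}<1$.

By (1.8) and (5.1), $t^{-2d}U(t)\to\infty$. Hence $S_t\subset Q_t$ for large $t$, and

$$\sum_{x\notin S_t}u(t,x)\le1+|Q_t|\,t^{-2d}U(t)=o(U(t)).\qquad\square$$

5.2. *Local limits of the potential.* Part (a) of the next lemma is a version of [9], Corollary 2.12, and part (b) takes the place of [7], Lemma 5.1. One union bound proves both.

**Lemma 5.1.** *Almost surely, the following holds for all sequences $t_n\to\infty$ and $y_n\in Q_{t_n}$ such that $\xi(y_n+\cdot)-h_{t_n}$ converges pointwise to some $V\in[-\infty,\infty]^{\mathbb Z^d}$.*

(a) *$V\le0$ and $\mathcal L(V)\le1$.*

(b) *Let $y_n'\in Q_{t_n}$ be a second such sequence, with limit $V'$. If $|y_n-y_n'|\to\infty$ and $|y_n-y_n'|\le t_n^\beta$ for some $\beta>0$, then $\mathcal L(V)+\mathcal L(V')\le1+\beta$.*

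*Proof.* We first show that, almost surely, for all $R\in\mathbb N$ and $\beta\ge0$,

$$\limsup_{t\to\infty}\ \max_{y\in Q_t,\ |y-y'|\le t^\beta}\ \sum_{x\in B_R(y)\cup B_R(y')}\frac{\eta(x)}{d\log t}\le1+\beta.\tag{5.2}$$

By monotonicity it suffices to treat fixed $R$ and rational $\beta$. Let $b>1+\beta$, and choose $\theta\in(0,1)$ with $\theta b>1+\beta$. Suppose that the maximum exceeds $b$ for some $t\in[e^k,e^{k+1}]$. Then one of $e^{(1+\beta)dk+o(k)}$ specified sums, each of at most $2|B_R|$ independent exponential variables, exceeds $bdk$. By the exponential Chebyshev inequality, this has probability at most

$$e^{(1+\beta)dk+o(k)}\,(1-\theta)^{-2|B_R|}\,e^{-\theta bdk}.$$

This is summable in $k$, so the Borel–Cantelli lemma gives (5.2).

Now fix a realization satisfying (1.7), (5.1) and (5.2). The last relation in (5.1) gives $V\le0$. Put $s_n=d\log t_n$. We claim that

$$\liminf_{n\to\infty}\frac{\eta(y_n+x)}{s_n}\ge e^{V(x)/\varrho},\qquad x\in\mathbb Z^d.\tag{5.3}$$

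Indeed, if $0<c<e^{V(x)/\varrho}$, then (1.4) and (1.7) give

$$\psi(cs_n)-h_{t_n}\to\varrho\log c<V(x),$$

also when $\varrho=\infty$. So $\xi(y_n+x)\ge\psi(cs_n)$ for large $n$. Applying $\varphi$ yields $\eta(y_n+x)\ge cs_n$, which proves (5.3).

For (a), sum (5.3) over $x\in B_R$, use (5.2) with $y=y'=y_n$ and $\beta=0$, and let $R\to\infty$. In (b), the cubes $B_R(y_n)$ and $B_R(y'_n)$ are disjoint for large $n$, so the same argument applies with $y=y_n$ and $y'=y_n'$. □

## 6. Shape and separation of the islands.

Fix a realization for which (1.8) and Lemma 5.1 hold.

6.1. *Proof of Proposition 2.3*(a). Put

$$V_n=\xi(y_n+\cdot)-h_{t_n},\qquad f_n=\frac{u(t_n,y_n+\cdot)}{u(t_n,y_n)}.$$

By (2.2), $0\le f_n(x)\le e^{\alpha|x|}$. Hence every subsequence has a further subsequence along which $V_n\to V$ and $f_n\to f$ pointwise, with $V$ taking values in $[-\infty,\infty]$. It suffices to show that every such limit equals $(V_\varrho,w_\varrho)$. By Lemma 5.1(a) and the bound on $f_n$,

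$$V\le0,\qquad\mathcal L(V)\le1,\qquad f(0)=1,\qquad0\le f(x)\le e^{\alpha|x|}.\tag{6.1}$$

Since $y_n\in S_{t_n}$, (1.8) gives $t_n^{-1}\log u(t_n,y_n)\ge h_{t_n}-\chi-\varepsilon_n$ with $\varepsilon_n\to0$. Divide (1.3) by $u(t_n,y_n)$ and use $f_n\log f_n\ge-1$ to obtain

$$(\Delta+V_n)f_n\ge\Big(\frac{\log u(t_n,y_n)}{t_n}-h_{t_n}\Big)f_n+\frac{f_n\log f_n}{t_n}\ge-(\chi+\varepsilon_n)f_n-\frac1{t_n}.$$

Equivalently,

$$(2d-\chi-\varepsilon_n-V_n(x))f_n(x)\le\sum_{x'\sim x}f_n(x')+\frac1{t_n}.$$

Where $f(x)>0$, letting $n\to\infty$ shows that $V(x)>-\infty$ and that (3.1) holds. Where $f(x)=0$, (3.1) is trivial.

Lemma 3.1 now shows that $V$ is a maximizer in (1.6). By Assumption (M), $V=V_\varrho(\cdot-z)$ for some $z\in\mathbb Z^d$, and by (3.2), $f=f(z)\,w_\varrho(\cdot-z)$. Evaluating at the origin and using (6.1), we find

$$1=f(z)\,w_\varrho(-z)\le e^{\alpha|z|}w_\varrho(-z).$$

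By (1.9) this forces $z=0$. Thus $V=V_\varrho$ and $f=w_\varrho$. □

6.2. *Proof of Proposition 2.3*(b). Suppose that the assertion fails for some $\beta<1$. Then there are $t_n\to\infty$ and distinct $y_n,y_n'\in\Gamma^*_{t_n}$ with $|y_n-y_n'|\le t_n^\beta$. By part (a), the recentered potential converges to $V_\varrho$ around both sequences.

If $y_n'-y_n$ took some value $z\ne0$ infinitely often, we would get $V_\varrho(z)=V_\varrho(0)$, which Assumption (M) excludes. Hence $|y_n-y_n'|\to\infty$. Proposition 1.1 and Lemma 5.1(b) then give

$$2=2\mathcal L(V_\varrho)\le1+\beta,$$

a contradiction. This completes the proof of Proposition 2.3, and with it the proof of Theorem 1.2. □
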